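\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{indentfirst}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Measurable chromatic numbers of normed spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\renewcommand{\refname}{Bibliography}

\begin{abstract}
We study measurable subsets of an $n$-dimensional normed space in which the distance 1 does not occur. We show that their density is at most $\exp(-cn/(k\ln^3 n))$, where $k$ is the largest dimension of a nearly Euclidean subspace. In particular, the measurable chromatic number is $\exp(n^{1-o(1)})$ whenever the unit ball is a polytope with $\exp(n^{o(1)})$ facets.
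\end{abstract}

\section{Introduction}

Let $X=(\R^n,\|\cdot\|)$ be a normed space with unit ball $K$. A set \textit{avoids the distance 1} if $\|x-y\|\ne 1$ for all its points $x,y$. The \textit{chromatic number} $\chi(X)$ is the least number of such sets that cover $X$. If the sets have to be Lebesgue measurable, we get the \textit{measurable chromatic number} $\chi_m(X)$. By $m_1(X)$ we denote the supremum of upper densities of measurable sets avoiding the distance 1. Clearly, $\chi_m(X)\ge 1/m_1(X)$.

For the Euclidean norm these quantities are exponential in $n$. This was shown by Frankl and Wilson~\cite{FW} and by Larman and Rogers~\cite{LR}. For recent improvements of the bases see~\cite{Da1}, \cite{Da2} and the references there.

One half of this picture extends to all norms. A saturated packing gives $m_1(X)\ge 4^{-n}$, and Kupavskii~\cite{Ku} constructed colorings, which are measurable, with $(4+o(1))^n$ colors. The other half is much less understood. Alon, Buci\'c and Davies~\cite{ABD} recently proved that $\chi(X)\le 2n$ for a typical norm in the sense of Baire category. Their colorings come from a compactness argument and give no bound on $\chi_m(X)$. This leaves the question whether $m_1(X)$ is always exponentially small.

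The question is open even for polytopes. Bachoc and Robins conjectured that $m_1(X)=2^{-n}$ if $K$ tiles the space by translations. Bachoc, Bellitto, Moustrou and P\^echer~\cite{BBMP} confirmed this in the plane and for the Voronoi cells of the lattices $A_n$, and gave an exponential bound for $D_n$. The Frankl--Wilson theorem gives an exponential bound for norms invariant under permutations of coordinates (see~\cite{ABS}). These arguments use explicit distance graphs and depend on the exact shape of $K$. We know of no published bound on $1/m_1(X)$ that is superpolynomial for all polytopes with, say, $n^2$ facets. Further background can be found in~\cite{Sw}.

In this paper we obtain a nearly exponential bound that needs neither symmetry nor arithmetic structure. Let $k(X)$ be the \textit{Dvoretzky dimension} of $X$, i.e.\ the largest dimension of a subspace that carries a Euclidean norm $|\cdot|$ with $|x|\le\|x\|\le 2|x|$. Throughout, $c$ and $C$ are positive absolute constants whose values may change from line to line.

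\begin{theorem}
For every normed space $X$ of dimension $n\ge 2$ we have
$$m_1(X)\le \exp\left(-\frac{cn}{k(X)\ln^3 n}\right).$$
\end{theorem}

Polytopes with few facets have small Dvoretzky dimension, and this property is stable under perturbations. This leads to the following result.

\begin{theorem}
Let $n\ge2$ and $P\subset K\subset DP$, where $D\ge 1$ and $P$ is an origin-symmetric polytope with $N$ facets. Then
$$\chi_m(X)\ge\frac{1}{m_1(X)}\ge \exp\left(\frac{cn}{D^2\ln N\,\ln^3 n}\right).$$
\end{theorem}

Thus, for every polytope with polynomially many facets both $\ln\chi_m(X)$ and $\ln(1/m_1(X))$ lie between $n/\ln^4 n$ and $n$, up to constant factors. They are equal to $n^{1-o(1)}$ as long as $D$ and $\ln N$ are $n^{o(1)}$.

Measurability cannot be dropped from these statements. Indeed, Theorem~2 applies to all norms close to the maximum norm. Together with~\cite{ABD} it shows that a typical such norm satisfies
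$$\chi(X)\le 2n,\qquad \chi_m(X)\ge \exp(cn/\ln^4 n).$$
In contrast, the two numbers coincide for Euclidean spaces of dimension at least four~\cite{Da1}.

We do not settle the question for all norms: Theorem~1 is empty when $k(X)\ge n/\ln^3 n$. Also, we do not know how to remove the logarithms, so the conjecture of Bachoc and Robins remains open.

Section~2 describes the method and its origins. Section~3 collects notation and four lemmas. We prove Theorem~1 in Section~4 and deduce Theorem~2 in Section~5.

\section{Summary of the technique}

If two parallel segments, one shifted by a unit vector along their common direction, are both almost contained in a set $A$, then $A$ realizes the distance~1. A set of very small density need not contain anything like a segment. Therefore, we use discontinuous paths whose jumps are small in total. Lemma~4 shows that two such paths are as good as two segments.

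The paths are built in two stages. At the first stage we smooth $A$ by Gaussians at about $\ln n$ scales and move in the direction of a random contact point of $K$ with its John ellipsoid. A Gaussian vector has norm $O(\sqrt{k(X)})$, so we can afford a rather wide smoothing. An entropy estimate shows that the smoothed set hardly notices our shifts. We pass from one scale to the next by sampling from a conditional distribution, which is a discrete form of Eldan's stochastic localization~\cite{El}, and we accept a shift by the Metropolis rule.

This stage cannot be continued forever, because the jumps accumulate. At small scales we use the convexity of $K$ instead. We show that near a typical pair of points the unit sphere is flat, except in a few directions in which $A$ itself is thin. Then only one linear functional matters, and all remaining scales are handled at once by the image of a segment under an optimal transport map.

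Both steps of the second stage rest on the computation behind Talagrand's transport inequality~\cite{Ta}, in the form given by Cordero-Erausquin~\cite{Co}. To prove the flatness we smooth the norm by a logarithmic Laplace transform, as in the entropic barrier of Bubeck and Eldan~\cite{BE}. We also use the classical fact that the sum of the principal $2\times2$ minors of a Jacobian matrix is a divergence.

\section{Preliminaries}

By $|\cdot|$ we denote the standard Euclidean norm, by $B$ its unit ball, by $\|\cdot\|_*$ the norm dual to $\|\cdot\|$ and by $K^\circ$ its unit ball. For a subspace $V$ let $P_V$ be the orthogonal projection onto $V$. The area of the parallelogram spanned by $x$ and $y$ is $|x\wedge y|$. Symmetric matrices are compared in the positive semidefinite order. Upper density is taken along the cubes $[-R,R]^n$.

Let $\varphi_\sigma$ be the density of $\sigma G$, where $G$ is a standard Gaussian vector in $\R^n$. We write $\varphi=\varphi_1$.

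\begin{lemma}[John~\cite{Jo}, Milman~\cite{Mi}; see also~\cite{MS}]
After a linear change of coordinates the following holds. We have $B\subset K\subset\sqrt n B$, and there are finitely many vectors $v_j$ and weights $p_j>0$ such that
$$|v_j|=\|v_j\|=\|v_j\|_*=1,\qquad \sum p_j=1,\qquad \sum p_j\, v_jv_j^T=\frac1n \mathrm{Id}.$$
Moreover, $w=\E\|G\|$ satisfies $w^2\le Ck(X)$.
\end{lemma}

We fix these coordinates. Note that $K^\circ\subset B$ and $\sqrt{2/\pi}\le w\le\sqrt n$.

\begin{lemma}[Brenier~\cite{Br}, Caffarelli; see~\cite{CF}]
For any two probability measures on $\R^n$ with smooth positive densities there is a smooth diffeomorphism of $\R^n$ that is the gradient of a convex function and pushes the first measure to the second.
\end{lemma}

We need a variant of the estimate from~\cite{Co}.

\begin{lemma}
Let $\rho\varphi$ be a probability density, where $\rho$ is smooth and $0<\rho\le e^H$. Let $Q$ be a positive definite matrix. Then there is a smooth diffeomorphism $T$ such that $T(G)$ has density $\rho\varphi$, the matrix $S=Q^{1/2}\,DT(G)\,Q^{-1/2}$ is symmetric and positive definite, and its eigenvalues $\lambda_i$ satisfy
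$$\E\,\#\{i:\lambda_i<1/2\}\le 6H,\qquad \E\sum|\lambda_i-1|\le 4H+2\sqrt{nH}.$$
\end{lemma}

\begin{proof}
Apply Lemma~2 to the images of the two measures under $Q^{1/2}$ and return to the old coordinates. This gives $T$ with $\varphi=\rho(T)\varphi(T)\det S$. We have $(|T|^2-|G|^2)/2\ge G\cdot T-|G|^2$. Since $\dv T=\tr S\ge0$, integration by parts with a cutoff and Fatou's lemma give $\E\tr S\le \E\, G\cdot T$. Therefore,
$$H\ge\E\ln\rho(T)=\E\left(\frac{|T|^2-|G|^2}{2}-\ln\det S\right)\ge\E\sum\psi(\lambda_i),$$
where $\psi(\lambda)=\lambda-1-\ln\lambda$. It remains to note that $\psi(\lambda)>1/6$ for $\lambda<1/2$, that $|\lambda-1|\le4\psi(\lambda)+2\sqrt{\psi(\lambda)}$, and to use the Cauchy--Schwarz inequality.
\end{proof}

The next lemma produces exact distances. From now on $\kappa=10^{-3}$.

\begin{lemma}
Let $\|v\|=1$ and let $F\subset K^\circ$ be a compact set such that $g\cdot v\ge0.99$ for all $g\in F$. Put $p(x)=\max_{g\in F}|g\cdot x|$, and let $z$ satisfy $\max_{g\in F}g\cdot z=1$. For $i=1,2$ let $S_i\subset[-\ell,\ell]$ be a measurable set whose complement in $[-\ell,\ell]$ has length at most $\kappa\ell$, and let $\mu_i$ be a measure on $\R$ of mass at most $\kappa\ell$. Suppose that $e_i:S_i\to\R^n$ satisfy
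$$p(e_i(s))\le\kappa\ell,\qquad p(e_i(s)-e_i(s'))\le\mu_i([s,s'])\quad (s<s').$$
Then there are a set $S\subset S_1$ of length at least $\ell$ and a map $t:S\to S_2$ such that $|t(s)-t(s')|\ge|s-s'|/2$ and
$$\max_{g\in F}\,g\cdot\big(z+(s-t(s))v+e_1(s)-e_2(t(s))\big)=1\quad\text{for all } s\in S.$$
\end{lemma}

\begin{proof}
Remove from $S_i$ all points lying in a closed interval $I$ with $\mu_i(I)>|I|/10$, and denote the rest by $S_i'$. By the maximal inequality, $[-\ell,\ell]\setminus S'_i$ has length at most $21\kappa\ell$. On $S_1'\times S_2'$ consider
$$E(s,t)=\max_{g\in F}\,g\cdot\big(z+(s-t)v+e_1(s)-e_2(t)\big)-1-(s-t).$$
This function is $\frac15$-Lipschitz with respect to $|s-s'|+|t-t'|$, and $|E|\le0.03\ell$. Extend it to $\R^2$ keeping both properties. For each $s$ the equation $t=s+E(s,t)$ has a unique solution $t(s)$. We have $|t(s)-s|\le0.03\ell$ and $|t(s)-t(s')|\ge\frac23|s-s'|$. Hence the set of $s\in S_1'$ with $|s|\le0.9\ell$ and $t(s)\in S_2'$ has length at least $(1.8-21\kappa-32\kappa)\ell>\ell$.
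\end{proof}

\section{Proof of Theorem 1}

\subsection{Smoothing of a set without distance 1}

Fix a sufficiently small absolute constant $\e>0$. The constants $C$ below do not depend on it. Since always $m_1(X)\le1/2$, we may assume that $n$ is large in terms of $\e$. Put
$$r=\lceil12\log_2n\rceil,\qquad L=2r,\qquad \ell_i=2^{1-i}\quad(0\le i\le L).$$
By Lemma~1, it is enough to prove that $m_1(X)\le\exp(-\e^4n/(w^2L^3))$.

Suppose the contrary. Take a compact part of a dense avoiding set inside a large cube and repeat it periodically, leaving corridors of width $2n$ between the cubes. We get a closed periodic set $A$ that avoids the distance~1 and has density $\alpha=e^{-d}$, where
\begin{equation}\label{d}
d\le\frac{\e^4n}{w^2L^3}\le\e^4n.
\end{equation}
By compactness, the distances in $A$ stay away from 1. Therefore, for some $\delta>0$ the open $\delta$-neighborhood $A^+$ of $A$ also avoids the distance 1. We will find two points of $A^+$ at the distance 1.

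Define
$$\sigma_i=\frac{\e\ell_i}{wL}\quad(0\le i<L),$$
and choose $0<\sigma_L\le\sigma_{L-1}/2$ so small that $\|\sigma_LG\|<\delta$ with probability at least $1-\e$. Let $u_i=\one_A*\varphi_{\sigma_i}$. Then $u_i/\alpha$ is a probability density on the torus of periods with its normalized volume. For $i<j$ put $\sigma_{ij}=(\sigma_i^2-\sigma_j^2)^{1/2}$, and let $\nu_{ij}(x)$ be the probability measure on $\R^n$ with density
$$y\mapsto\frac{u_j(y)\,\varphi_{\sigma_{ij}}(y-x)}{u_i(x)}.$$
In the variable $(y-x)/\sigma_{ij}$ it satisfies the assumption of Lemma~3 with $H=\ln(1/u_i(x))$.

The \textit{standard chain} is the Markov chain $\xi_0,\dots,\xi_L$ in which $\xi_0$ has density $u_0/\alpha$ and $\xi_{i+1}$ is drawn from $\nu_{i,i+1}(\xi_i)$. We consider chains up to a common translation by a period. The joint density of $\xi_0,\dots,\xi_j$ is
\begin{equation}\label{chain}
\alpha^{-1}u_j(\xi_j)\prod_{m<j}\varphi_{\sigma_{m,m+1}}(\xi_{m+1}-\xi_m).
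\end{equation}
Hence $\xi_j$ has density $u_j/\alpha$, its law given $\xi_0,\dots,\xi_i$ is $\nu_{ij}(\xi_i)$, and the increments are Gaussian. In particular,
\begin{equation}\label{basic}
\E\|\xi_{i+1}-\xi_i\|\le\sigma_iw,\qquad \mathbb P(\xi_L\notin A^+)\le\e,\qquad \E\ln\frac1{u_i(\xi_i)}\le d,
\end{equation}
where the last bound is Jensen's inequality.

Let $\mathcal J(t)=\int|\nabla\rho_t|^2/\rho_t$ be the Fisher information of $\rho_t=\alpha^{-1}\one_A*\varphi_{\sqrt t}$ on the torus. It does not increase in $t$. The function $\int\rho_t\ln\rho_t$ takes values in $[0,d]$ and has derivative $-\mathcal J(t)/2$. Integrating over the non-overlapping intervals $[\sigma_i^2/4,\sigma_i^2]$ we obtain
\begin{equation}\label{fisher}
\sum_{i<L}\sigma_i^2\,\mathcal J(\sigma_i^2)\le3d.
\end{equation}

\subsection{Construction of a path}

Let $v$ be a random vector equal to $v_j$ with probability $p_j$. We take it independent of the standard chain. Divide $[0,2)$ into half-open dyadic intervals. Those of length $\ell_i$ have \textit{level} $i$, and those of level $L$ are \textit{leaves}. By $s_I$ denote the left endpoint of $I$.

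We assign a point $c_I\in\R^n$ to every interval $I$ and declare $I$ alive or dead. The interval $[0,2)$ is alive, and its point has density $u_0/\alpha$ independently of $v$. Let $J$ be a child of an interval $I$ of level $i$. If $I$ is dead, then so is $J$. Otherwise $J$ is alive with probability
$$\min\left\{1,\ \frac{u_i(c_I+s_Jv)}{u_i(c_I+s_Iv)}\right\}.$$
If $J$ is alive, we draw $c_J+s_Jv$ from $\nu_{i,i+1}(c_I+s_Jv)$. If it is dead, we put $c_J=c_I$. Every interval uses its own independent randomness.

Write $\Delta_J=\|c_J-c_I\|$. For $s\in[0,2)$ define
$$x_i(s)=c_I+sv,\qquad R_i(s)=\one_{\{I\text{ is alive}\}}\frac{u_i(x_i(s))}{u_i(x_i(s_I))},$$
where $I$ is the interval of level $i$ containing $s$. Let $\mathcal F_i$ be the $\sigma$-algebra generated by $v$ and all choices at levels up to $i$.

\begin{proposition}
{\rm(a)} Let $J$ have level $j>i$ and $s=s_J$. Given $\mathcal F_i$, the law of $x_j(s)$ restricted to the event that $J$ is alive is at most $R_i(s)\,\nu_{ij}(x_i(s))$.

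{\rm(b)} For all $s$, $j$ and every nonnegative function $\Phi$ of a vector and a chain,
$$\E\,R_j(s)\,\Phi(v,x_0(s),\dots,x_j(s))\le\E\,\Phi(v,\xi_0,\dots,\xi_j).$$

{\rm(c)} We have $\E\sum_J\Delta_J\le4\e$, and every leaf is dead with probability at most~$\e$.
\end{proposition}

\begin{proof}
Let $I\supset J$ have level $i$ and write $x_m=x_m(s_J)$. We claim that, given $\mathcal F_i$, the density of $(x_{i+1},\dots,x_j)$ restricted to the event that $J$ is alive is at most
\begin{equation}\label{dom}
\one_{\{I\text{ is alive}\}}\frac{u_j(x_j)}{u_i(x_i(s_I))}\prod_{m=i}^{j-1}\varphi_{\sigma_{m,m+1}}(x_{m+1}-x_m).
\end{equation}
For $j=i$ this is trivial. When we pass to a child of $J$, all points $x_m$ are translated by the same vector $h$. The Gaussian factors do not change, and in the new variables $u_j(x_j)$ becomes $u_j(x_j-h)$. The probability of survival turns this factor into $\min\{u_j(x_j-h),u_j(x_j)\}\le u_j(x_j)$. Multiplying by the density of $\nu_{j,j+1}(x_j)$ we get (\ref{dom}) for the child.

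Integration of (\ref{dom}) gives (a). For $i=0$ the denominator in (\ref{dom}) cancels against the density of the initial point, and we get the expression (\ref{chain}). Multiply it by $R_j(s)$ and translate the chain by $(s-s_J)v$. The result is again (\ref{chain}), which proves (b).

By (b) and (\ref{basic}),
$$\E\sum_J\Delta_J\le\sum_{i<L}2^{i+1}\sigma_iw=4\e.$$
By (b) again, the probability that a given interval of level $i+1$ is dead while its parent is alive is at most
$$\E\int\frac{|u_i(x)-u_i(x+\ell_{i+1}v)|}{\alpha}\,dx\le\ell_{i+1}\,\E\int\frac{|v\cdot\nabla u_i|}{\alpha}\le\ell_{i+1}\sqrt{\mathcal J(\sigma_i^2)/n}.$$
Here $\ell_{i+1}=\sigma_iwL/(2\e)$. By (\ref{fisher}) and (\ref{d}), the sum over $i<L$ is at most $\frac{wL}{2\e}\sqrt{3Ld/n}\le\e$.
\end{proof}

\subsection{Flatness and short curves}

We first single out the directions in which $A$ is thin. For $x\in\R^n$ apply Lemma~3 with $Q=\mathrm{Id}$. We get the map $T_x$ such that $x+\sigma_{0r}T_x(G)$ has law $\nu_{0r}(x)$. For $y=x+\sigma_{0r}T_x(a)$ let $V(x,y)$ be the span of the eigenvectors of $DT_x(a)$ with eigenvalues less than $1/2$. By the uniqueness and stability of Brenier maps, $V$ is measurable and is invariant under common translations by periods. Lemma~3 and (\ref{basic}) give
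\begin{equation}\label{dim}
\E\dim V(\xi_0,\xi_r)\le6d,\qquad \E|P_{V(\xi_0,\xi_r)}v|\le\sqrt{6d/n}\le\e.
\end{equation}

Put $\theta=10\ell_r$. We call a vector $z$ a \textit{corner for} $V$ if $\|z\|\le1+\theta$ and there are $g,g'\in K^\circ$ such that
$$g\cdot z\ge1-\theta,\qquad g'\cdot z\ge1-\theta,\qquad |P_{V^\perp}g\wedge P_{V^\perp}g'|\ge n^{-2}.$$
The next proposition says that corners behave like a set of codimension two. Its proof is given in Subsection~4.5.

\begin{proposition}
Fix $x,y'\in\R^n$ and draw $y$ from $\nu_{0r}(x)$. Then $y-y'$ is a corner for $V(x,y)$ with probability at most $Cn^{11}\theta^2$.
\end{proposition}

Next we describe the curves that will be attached to the leaves. Given $g\in K^\circ$, a subspace $V$ and the vector $v$, define the \textit{cost} of a smooth curve $\Gamma:[0,\ell_L]\to\R^n$ as the mean value over $[0,\ell_L]$ of
\begin{equation}\label{cost}
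|P_{V^\perp}g\cdot(\Gamma'-v)|+|P_V\Gamma'|+n^{-2}|\Gamma'|+\one_{\{\Gamma\notin A^+\}}.
\end{equation}
Let $\omega(y,g,V,v)$ be the minimum of 1 and the infimum of costs of curves starting at $y$. Put
$$\Omega(x,V,v)=\sup_{g\in K^\circ,\ g\cdot v\ge0.99}\ \int\omega(y,g,V,v)\,\nu_{rL}(x)(dy).$$
Since $A^+$ is open, both functions are upper semicontinuous. The following bound is proved in Subsection~4.6.

\begin{proposition}
$\E\,\Omega(\xi_r,V(\xi_0,\xi_r),v)\le C\e$.
\end{proposition}

We now apply these facts to our path. Identify each leaf with its left endpoint $s$ and write $V_s=V(x_0(s),x_r(s))$. Call the leaf \textit{flat} if it is alive and $x_r(s)-x_r(s_J)$ is not a corner for $V_s$ for any interval $J$ of level $r$ in the other half of $[0,2)$. The two halves are independent given $\mathcal F_0$, and $\E R_0(s)\le1$. So Propositions 1 and 2 show that a given leaf fails to be flat with probability at most
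$$\e+2^r\cdot Cn^{11}\theta^2\le\e+C/n\le2\e.$$
Put $Z_s=|P_{V_s}v|$ for a flat leaf and $Z_s=1$ otherwise. By (\ref{dim}) and Proposition~1(b), $\E Z_s\le3\e$.

For an interval $I$ of level $r$ let $M_I$ be the sum of $\Delta_J$ over all $J\subsetneq I$. Define the $\mathcal F_r$-measurable variable
$$W_I=\frac{\E(M_I\mid\mathcal F_r)}{\ell_r}+\frac{\ell_L}{\ell_r}\sum_{\text{leaves }s\in I}\Big(\E(Z_s\mid\mathcal F_r)+R_r(s)\,\Omega(x_r(s),V_s,v)\Big).$$
Propositions 1 and 3 imply that $\E\sum_IW_I\le C\e2^r$.

\subsection{Finding two points at the distance 1}

Let $M$ be the sum of $\Delta_J$ over the intervals of levels $1,\dots,r$. By Markov's inequality, we can fix $v$ and the choices up to level $r$ so that
\begin{equation}\label{coarse}
M\le\kappa/4,\qquad\sum_IW_I\le C\e2^r.
\end{equation}
We will use Lemma~4 twice.

\textit{Step 1.} Take $F=\{g\in K^\circ:g\cdot v\ge0.99\}$, $z=v$, $\ell=1/2$, and center the two parameter intervals at $3/2$ and $1/2$. The sets $S_i$ consist of the parameters at distance at least $\kappa\ell_r/4$ from all endpoints of intervals of level $r$. The error $e_i$ equals $c_I-c_{[0,2)}$ on each interval $I$ of level $r$. The measures $\mu_i$ put the mass $\Delta_J$ at both endpoints of every interval $J$ of levels $1,\dots,r$. By (\ref{coarse}), the assumptions of Lemma~4 hold. We obtain pairs $s\in[1,2)$, $t\in[0,1)$ with
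$$\max_{g\in F}\,g\cdot(x_r(s)-x_r(t))=1.$$

The vector $x_r(s)-x_r(t)$ is within $\kappa$ of $(s-t)v$ in the norm $\|\cdot\|$, and $v\in F$. Hence $|s-t-1|\le\kappa$, and this vector is within $2\kappa$ of $v$. Its norming functionals satisfy $g\cdot v\ge1-4\kappa$, so they belong to $F$. Therefore, $\|x_r(s)-x_r(t)\|=1$.

The values of $s$ fill a set of length at least $1/2$. So we can select $2^{r-4}$ of them at mutual distances at least $2\ell_r$. The corresponding values of $t$ are at mutual distances at least $\ell_r$. Thus all selected parameters lie in different intervals of level $r$. By (\ref{coarse}), one of the selected pairs, say $s_0\in I_1$, $t_0\in I_2$, satisfies
$$W_{I_1}+W_{I_2}\le C\e.$$
Put
$$z_0=x_r(s_0)-x_r(t_0),\qquad F_0=\{g\in K^\circ:g\cdot z_0\ge1-5\ell_r\}.$$
Since $\|z_0-v\|\le2\kappa$, we have $F_0\subset F$. Fix $g_0\in K^\circ$ with $g_0\cdot z_0=1$.

\textit{Step 2.} The functional $g_0$ was chosen before the levels $r+1,\dots,L$. Write $\omega_s=\omega(x_L(s),g_0,V_s,v)$ for a leaf that is alive and $\omega_s=0$ for a dead one. By Proposition~1(a),
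$$\E(\omega_s\mid\mathcal F_r)\le R_r(s)\,\Omega(x_r(s),V_s,v).$$
Hence we can fix the remaining choices so that
\begin{equation}\label{fine}
M_{I_1}+M_{I_2}+\ell_L\sum_{\text{leaves }s\in I_1\cup I_2}(Z_s+\omega_s)\le C\e\ell_r.
\end{equation}
Call a leaf in $I_1\cup I_2$ \textit{good} if $Z_s+\omega_s<0.1$. Good leaves are flat, and the other leaves in $I_1\cup I_2$ have total length at most $C\e\ell_r$. For each good leaf choose a curve $\Gamma_s$ that starts at $x_L(s)$ and has cost at most $\omega_s+\e\le1$.

Let $p(x)=\max_{g\in F_0}|g\cdot x|$. We claim that for every good leaf
\begin{equation}\label{var}
\int_0^{\ell_L}p(\Gamma_s'-v)\le C\ell_L(Z_s+\omega_s+\e).
\end{equation}
Suppose that $s\in I_1$. The case $s\in I_2$ is the same with $-z_0$ and $-F_0$ in place of $z_0$ and $F_0$. Write $V=V_s$ and $f=P_{V^\perp}g_0$. Then $|f|\ge f\cdot v\ge0.89$. The vector $x_r(s)-x_r(s_{I_2})$ is within $2\ell_r$ of $z_0$ and is not a corner for $V$. Hence $|P_{V^\perp}g\wedge f|<n^{-2}$ for every $g\in F_0$. This means that $g=\lambda f+q+P_Vg$ with $|\lambda|\le2$ and $|q|\le2n^{-2}$. Therefore,
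$$p(\Gamma_s'-v)\le2|f\cdot(\Gamma_s'-v)|+2n^{-2}(|\Gamma_s'|+1)+|P_V\Gamma_s'|+|P_Vv|,$$
and (\ref{var}) follows from (\ref{cost}).

For $t\in I_i$ lying in a good leaf $s$ define
$$y(t)=\Gamma_s(t-s),\qquad e_i(t)=y(t)-x_r(t)=x_L(s)-x_r(s)+\int_0^{t-s}(\Gamma_s'-v).$$
We have $\|e_i(t)\|\le M_{I_i}+(n^2+1)\ell_L\le C\e\ell_r$. Let $\mu_i$ be the sum of the following measures: the masses $\Delta_J$ at both endpoints of every $J\subsetneq I_i$, the density $p(\Gamma_s'-v)$ on every good leaf in $I_i$, and the mass $\int_0^{\ell_L}p(\Gamma'_s-v)$ at the right endpoint of every such leaf. Then $p(e_i(t)-e_i(t'))\le\mu_i([t,t'])$ for $t<t'$. By (\ref{fine}) and (\ref{var}), the mass of $\mu_i$ is at most $C\e\ell_r$. By (\ref{cost}) and (\ref{fine}), the point $y(t)$ is defined and belongs to $A^+$ for all $t\in I_i$ outside a set of length $C\e\ell_r$.

Apply Lemma~4 to $F_0$, $z_0$ and $\ell=\kappa\ell_r/4$, with the parameter intervals centered at $s_0$ and $t_0$. The sets $S_i$ consist of the parameters with $y(t)\in A^+$. All assumptions hold if $\e$ is small enough. We get points $y_1,y_2\in A^+$ such that
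$$\max_{g\in F_0}\,g\cdot(y_1-y_2)=1,\qquad\|y_1-y_2-z_0\|\le2\ell+C\e\ell_r\le2\ell_r.$$
A norming functional $g$ of $y_1-y_2$ satisfies $g\cdot z_0\ge1-4\ell_r$, so it lies in $F_0$. Hence $\|y_1-y_2\|=1$. This contradiction proves Theorem~1, given Propositions 2 and~3.

\subsection{Proof of Proposition 2}

Consider the smooth convex function
$$h(z)=\theta\ln\int_{K^\circ}\exp\left(\frac{g\cdot z-\|g\|_*}{\theta}\right)dg.$$
Let $\pi_z$ be the probability measure on $K^\circ$ with density proportional to the integrand. Then $\nabla h(z)$ is the mean of $\pi_z$, so $|\nabla h|\le1$. Also, $\theta\nabla^2h(z)$ is the covariance matrix of $\pi_z$. For a square matrix $Y$ write $\tr_2Y=\frac12((\tr Y)^2-\tr Y^2)$.

\textit{Step 1.} Let $z$ be a corner for $V$, with functionals $g,g'$. The density of $\pi_z$ is proportional to $e^{-U}$, where $U(f)=(\|f\|_*-f\cdot z+\theta)/\theta$. The function $U$ is convex and nonnegative on $K^\circ$, and $U(b)\le2$ for $b\in\{0,g,g'\}$. So the homothety with center $b$ and ratio $1-1/n$ increases $U$ by at most~1. Therefore, it maps a subset of $K^\circ$ of $\pi_z$-measure at least $3/4$ to a set of measure at least $\frac34(1-\frac1n)^ne^{-1}>\frac1{16}$.

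Fix a vector $\eta$, and let $m$ and $\tau$ be the mean and the standard deviation of $\eta\cdot f$ under $\pi_z$. By Chebyshev's inequality, applied twice, the image of $\{f\in K^\circ:|\eta\cdot f-m|\le2\tau\}$ meets $\{f:|\eta\cdot f-m|\le4\tau\}$. This gives $|\eta\cdot b-m|\le6n\tau$. Using all three values of $b$ we get $|\eta\cdot g|,|\eta\cdot g'|\le12n\tau$. Hence
$$\nabla^2h(z)\ge\frac{gg^T+g'g'^T}{288n^2\theta}.$$
For positive semidefinite $Y,S$ the quantity $\tr_2(YS)$ is the second elementary symmetric function of the eigenvalues of $S^{1/2}YS^{1/2}$. So it is nonnegative and monotone in each argument. We conclude that
\begin{equation}\label{lower}
\tr_2(\nabla^2h(z)S)\ge\frac{|P_{V^\perp}g\wedge P_{V^\perp}g'|^2}{4(288n^2\theta)^2}\ge\frac{c}{n^8\theta^2}\quad\text{whenever } S\ge\tfrac12P_{V^\perp}.
\end{equation}

\textit{Step 2.} Consider the vector field $\zeta(a)=\nabla h(x+\sigma_{0r}T_x(a)-y')$. We have $|\zeta|\le1$ and $D\zeta=\sigma_{0r}\nabla^2h\,DT_x$. Thus $\dv\zeta\ge0$ and $\tr_2D\zeta\ge0$. The identity $2\tr_2D\zeta=\dv(\zeta\dv\zeta-(D\zeta)\zeta)$ and two integrations by parts give
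$$2\int\phi\tr_2D\zeta=-2\int(\nabla\phi\cdot\zeta)\dv\zeta-\int\zeta^T\,\nabla^2\phi\,\zeta$$
for every smooth compactly supported $\phi$. A single integration by parts, with a cutoff and Fatou's lemma, gives
$$\int(1+|a|)\varphi\dv\zeta\le\int\big|\nabla\big((1+|a|)\varphi\big)\big|\le Cn.$$
Now let $\phi$ be $\varphi$ multiplied by expanding cutoffs. Then $|\nabla\phi|\le C(1+|a|)\varphi$, and the operator norm of $\nabla^2\phi$ is at most $C(1+|a|^2)\varphi$. By Fatou's lemma,
$$\E\tr_2D\zeta(G)\le Cn.$$
By the definition of $V(x,y)$, we can use (\ref{lower}) with $S=DT_x$. Since $\sigma_{0r}\ge1/n$, at every corner $\tr_2D\zeta\ge cn^{-10}\theta^{-2}$. Markov's inequality finishes the proof.

\subsection{Proof of Proposition 3}

Fix $x$ and $V$. Put $H=\ln(1/u_r(x))$ and $b=\nu_{rL}(x)(\R^n\setminus A^+)$. We will show that
\begin{equation}\label{goal}
\sum_jp_j\,\Omega(x,V,v_j)\le C\left(\frac{\dim V}{n}+\e+b+\frac1\e\sqrt{\frac Hn}\right).
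\end{equation}
This is sufficient: for $x=\xi_r$ and $V=V(\xi_0,\xi_r)$ the right side has expectation at most $C\e$ by (\ref{d}), (\ref{basic}) and (\ref{dim}). Since $\Omega\le1$, we may assume that $H\le n$, and we may discard indices of total weight $C(\e+\dim V/n)$.

\textit{Step 1.} Take arbitrary $g_j\in K^\circ$ with $g_j\cdot v_j\ge0.99$, and put $f_j=P_{V^\perp}g_j$. We choose one Euclidean structure that suits most of these functionals. Discard the indices with $|P_Vv_j|>0.1$. Their weight is at most $100\dim V/n$, and for the others $f_j\cdot v_j\ge0.89$. From now on all sums run over the indices not yet discarded. Define
$$Q=\mathrm{Id}+n^4P_V+n\sum_jp_jf_jf_j^T,\qquad q_j=Q^{-1/2}f_j.$$
Then $n\sum p_jq_jq_j^T\le\mathrm{Id}$. For $v_j'=P_{V^\perp}v_j$ Lemma~1 gives
$$\sum_jp_j\,v_j'\cdot Qv_j'\le1+n\sum_{i,j}p_ip_j(f_i\cdot v_j)^2\le2.$$
Also, $0.89^2\le(f_j\cdot v_j')^2\le|q_j|^2\,(v_j'\cdot Qv_j')$. Hence $\sum p_j|q_j|^{-2}\le3$. Keeping $Q$ fixed, discard the indices with $|q_j|^2<\e$. Their weight is at most $3\e$. For the remaining ones put
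$$\eta_j=\frac{f_j\cdot v_j}{|q_j|^2}\,Q^{-1}f_j,\qquad\text{so that}\quad|\eta_j|\le|Q^{1/2}\eta_j|\le\e^{-1/2}.$$

\textit{Step 2.} Write $\sigma=\sigma_{rL}$. Apply Lemma~3 with this $Q$ to get $T$ such that $x+\sigma T(G)$ has law $\nu_{rL}(x)$. To the point $x+\sigma T(a)$ attach the curve
$$\Gamma(s)=x+\sigma T(a+s\eta_j/\sigma),\qquad 0\le s\le\ell_L.$$
For this curve and $g=g_j$, $v=v_j$ the expression (\ref{cost}) equals $\Psi_j(a+s\eta_j/\sigma)$, where
$$\Psi_j=|f_j\cdot(DT\eta_j-v_j)|+|P_VDT\eta_j|+n^{-2}|DT\eta_j|+\one_{\{x+\sigma T\notin A^+\}}.$$
With $S=Q^{1/2}DTQ^{-1/2}$ we have
$$f_j\cdot(DT\eta_j-v_j)=\frac{f_j\cdot v_j}{|q_j|^2}\;q_j\cdot(S-\mathrm{Id})q_j.$$
So the first terms of $\Psi_j$, summed with weights $p_j$, give at most $\frac1{\e n}\sum|\lambda_i-1|$. Further, $|Q^{1/2}DT\eta_j|=|SQ^{1/2}\eta_j|\le\e^{-1/2}\tr S$. Since $Q\ge\mathrm{Id}+n^4P_V$, the second and the third terms are each at most $n^{-2}\e^{-1/2}\tr S$. Lemma~3 gives $\E\sum|\lambda_i-1|\le6\sqrt{nH}$ and $\E\tr S\le7n$. Therefore,
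\begin{equation}\label{psi}
\sum_jp_j\,\E\Psi_j(G)\le\frac6\e\sqrt{\frac Hn}+\frac{14}{n\sqrt\e}+b.
\end{equation}

It remains to account for the shift $h=s\eta_j/\sigma$. Since $\sigma\ge\sigma_r/2$ and $\ell_L=2^{-r}\ell_r$, we have $|h|\le1/n$. Hence $\varphi(a)\le e^2\varphi(a+h)$ for $|a|\le n$. Also, $|G|>n$ with probability at most $1/n$. As $\omega\le1$, we obtain
$$\int\omega(y,g_j,V,v_j)\,\nu_{rL}(x)(dy)\le\frac1n+e^2\,\E\Psi_j(G).$$
The functionals $g_j$ were arbitrary, so this and (\ref{psi}) imply (\ref{goal}).

\section{Proof of Theorem 2}

We only need the standard bound on the Dvoretzky dimension of a polytope (see~\cite{FLM}). Write $P=\{x:f_i(x)\le1,\ i=1,\dots,N\}$ with linear functionals $f_i$. The inclusions $P\subset K\subset DP$ mean that
$$\|x\|\le\max_if_i(x)\le D\|x\|.$$
Take a subspace of dimension $k=k(X)$ with a Euclidean norm such that $|x|\le\|x\|\le2|x|$, and let $G$ be a standard Gaussian vector in it. Each $f_i(G)$ is a centered Gaussian variable of variance at most $4D^2$. Hence
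$$\sqrt{2k/\pi}\le\E|G|\le\E\max_if_i(G)\le2D\sqrt{2\ln N}.$$
Thus $k(X)\le4\pi D^2\ln N$, and Theorem~1 gives the desired bound.

\end{document}
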